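\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\ol\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title[A Laurent decomposition]{A Laurent decomposition for the Sobolev cohomology of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W05}

\begin{document}

\begin{abstract}
We give a short proof of the exact sequence of Chakrabarti and Harrington that relates the Sobolev Dolbeault cohomology of an annulus in $\cx^n$ to the cohomologies of its envelope and its hole. The only analytic tool is the Newtonian potential. The proof also shows that the sequence always splits topologically, by an explicit operator.
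\end{abstract}

\maketitle

\section{Introduction}

Estimates for the $\dbar$-problem on a non-pseudoconvex domain can sometimes be reduced to estimates on simpler domains. The basic example is an \emph{annulus}
\[
\Omega=\Omega_1\setminus\ol{\Omega}_2,
\]
where the \emph{envelope} $\Omega_1$ and the \emph{hole} $\Omega_2\Subset\Omega_1$ are bounded open subsets of $\cx^n$, $n\geq1$. We make no assumption of smoothness, pseudoconvexity or connectedness.

Shaw \cite{Shaw} treated annuli between two smoothly bounded pseudoconvex domains. Later work, including \cite{LS,FLS,CLS}, related solvability and closed range on $\Omega$ to properties of $\Omega_1$ and $\Omega_2$. Chakrabarti and Harrington \cite[Theorem~1.1]{CH} expressed this relation as a short exact sequence, valid for every annulus. Our purpose is to prove their theorem directly, by splitting a closed form on $\Omega$ into a regular part and a principal part. The splitting is continuous, so it detects closed range as well as solvability:

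\begin{cor}[to Theorem~\ref{thm-main} below]\label{cor-intro}
For an annulus $\Omega=\Omega_1\setminus\ol\Omega_2$ and $0\leq p,q\leq n$, these two conditions are equivalent:
\begin{enumerate}
\item $H^{p,q}_{L^2}(\Omega)$ is Hausdorff (respectively, zero).
\item $H^{p,q}_{L^2}(\Omega_1)$ and $H^{p,q+1}_{c,W^{-1}}(\Omega_2)$ are both Hausdorff (respectively, both zero).
\end{enumerate}
\end{cor}

The vanishing statement is \cite[Corollary~1.1]{CH}. Here $H^{p,q}_{W^s}(D)$ is the $\dbar$-cohomology of currents on $D$ with coefficients in the Sobolev space $W^s$, and $L^2=W^0$. The group $H^{p,q}_{c,W^s}(D)$ is the cohomology of $W^s$-currents on $\cx^n$ supported in $\ol D$. All these groups carry quotient semi-inner-products, which may be degenerate. Definitions are in Section~\ref{sec-realizations}.

Let $T$ be the Bochner--Martinelli--Koppelman operator, defined in \eqref{eq-T} as a first-order derivative of the Newtonian potential. We prove the following.

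\begin{thm}\label{thm-main}
Let $\Omega=\Omega_1\setminus\ol\Omega_2\subset\cx^n$ be an annulus, $s\in\rl$, and $0\leq p,q\leq n$. Then
\begin{equation}\label{eq-short}
0\to H^{p,q}_{W^{s+1}}(\Omega_1)\xrightarrow{R^{p,q}_*}H^{p,q}_{W^{s+1}}(\Omega)
\xrightarrow{\lambda^{p,q}}H^{p,q+1}_{c,W^s}(\Omega_2)\to0
\end{equation}
is an exact sequence of semi-inner-product spaces and continuous linear maps. The map $R^{p,q}_*$ is induced by restriction, and $\lambda^{p,q}[f]=[Lf]$, where
\begin{equation}\label{eq-L}
Lf=\dbar Ef\ \text{ on }\Omega_1,\qquad Lf=0\ \text{ on }\cx^n\setminus\ol\Omega_2,
\end{equation}
for any bounded linear extension operator $E:W^{s+1}(\ol\Omega)\to W^{s+1}(\cx^n)$. Moreover, the map
\begin{equation}\label{eq-split}
\begin{aligned}
\Phi_*:H^{p,q}_{W^{s+1}}(\Omega_1)\oplus H^{p,q+1}_{c,W^s}(\Omega_2)&\to H^{p,q}_{W^{s+1}}(\Omega),\\
([h],[g])&\mapsto[(h+Tg)|_\Omega],
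\end{aligned}
\end{equation}
is a linear homeomorphism, and $\lambda^{p,q}$ is the second component of its inverse.
\end{thm}

For integer $s$, the first assertion is \cite[Theorem~1.1]{CH}; that it holds for real $s$ is remarked in \cite[Section~2.1]{CH}. The proof in \cite{CH} introduces a third, ``extendable'' cohomology and identifies it with the Sobolev cohomology of one higher order. That comparison uses the $\dbar$-Neumann operator of a pseudoconvex neighborhood, its interior regularity in positive and negative orders, and a separate argument for $q=0$. The sequence \eqref{eq-short} is then extracted from a long exact sequence by showing that every third map vanishes.

None of these steps is needed here. We write down the map \eqref{eq-split} and a right inverse on closed forms, and check that $(h+Tg)|_\Omega$ is exact precisely when $h$ and $g$ are. This one computation covers all $n,p,q,s$. It gives exactness and the topological splitting together. In \cite[Section~4.4]{CH}, a topological splitting is obtained under the assumption that $H^{p,q+1}_{c,W^s}(\Omega_2)$ is Hausdorff.

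The ingredients are classical. The homotopy formula for $T$ is Koppelman's \cite{Kop}, and its gain of one derivative is standard; we prove both below. For $n=1$, $T$ is the Cauchy transform, and \eqref{eq-split} with $q=0$ is the Laurent decomposition. Correcting an extension $F$ by a solution of $\dbar u=\dbar F$ is the idea of Ehrenpreis's proof of the Hartogs theorem \cite{Ehr}. Applying integral operators to $\dbar Ef$ is familiar from homotopy formulas going back to Lieb--Range and Peters; see \cite{Gong,SY}. Subtracting $\dbar$ of an extended primitive, and regaining a derivative by interior regularity, are devices used for annuli in \cite[Proposition~4.7]{LS} and \cite[Section~2.2]{CLS}, and they also underlie \cite{CH}. Our contribution is to organize the argument around the explicit map \eqref{eq-split}.

Section~\ref{sec-realizations} contains the definitions and the two properties of $T$. The theorem is proved in Section~\ref{sec-exact}, and Section~\ref{sec-applications} records consequences of the splitting.

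\section{Sobolev spaces and realizations of \texorpdfstring{$\dbar$}{dbar}}\label{sec-realizations}

\subsection{Sobolev spaces}
Let $W^s(\cx^n)$ be the usual Hilbert space with norm $\norm{(1+|\xi|^2)^{s/2}\widehat u}_{L^2}$. For an open set $D$, let $W^s(\ol D)$ be the space of restrictions to $D$ of its elements, with the quotient norm. Choosing the extension of least norm gives a bounded linear extension operator $W^s(\ol D)\to W^s(\cx^n)$, whatever the boundary of $D$. For a compact set $K$, let $W^s_K$ be the closed subspace of $W^s(\cx^n)$ consisting of the distributions supported in $K$.

A subscript $p,q$ indicates currents of bidegree $(p,q)$ with coefficients in the given space. Extension and convolution act on each coefficient. Currents of bidegree $(p,q)$ with $q<0$ or $q>n$ are zero, so the extreme degrees will need no separate treatment.

Suppose $K\subset D$, and fix $\theta\in\mathcal C_0^\infty(D)$ equal to $1$ near $K$. If $v\in W^s(\ol D)$ vanishes on $D\setminus K$, its extension by zero equals $\theta V$ for every extension $V\in W^s(\cx^n)$ of $v$. We may therefore identify
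\begin{equation}\label{eq-identify}
W^s_K=\{v\in W^s(\ol D): v=0\text{ on }D\setminus K\},
\end{equation}
with equivalent norms. This identification commutes with $\dbar$, since the supports are compact in $D$.

\subsection{The two realizations and their cohomology}
Let $D$ be bounded and open, and let $\dbar$ act in the sense of distributions. The cocycles and coboundaries of the \emph{maximal realization} are
\[
Z^{p,q}_{W^s}(D)=W^s_{p,q}(\ol D)\cap\ker\dbar,\qquad
B^{p,q}_{W^s}(D)=W^s_{p,q}(\ol D)\cap\dbar\,W^s_{p,q-1}(\ol D).
\]
Those of the \emph{minimal realization}, for which $\dbar$ is computed on $\cx^n$, are
\[
Z^{p,q}_{c,W^s}(D)=(W^s_{\ol D})_{p,q}\cap\ker\dbar,\qquad
B^{p,q}_{c,W^s}(D)=(W^s_{\ol D})_{p,q}\cap\dbar\,(W^s_{\ol D})_{p,q-1}.
\]
The groups $H^{p,q}_{W^s}(D)$ and $H^{p,q}_{c,W^s}(D)$ are the corresponding quotients $Z/B$. The seminorm $\norm{[f]}=\inf_{b\in B}\norm{f+b}$ defines the quotient topology. It is the norm of the orthogonal projection of $f$ onto $B^\perp$, so it comes from a semi-inner-product. A bounded linear map between spaces of cocycles which preserves coboundaries induces a continuous map on cohomology.

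\begin{rem}
Our description of the minimal cohomology is the one given after Corollary~1.1 in \cite{CH}. In \cite[Section~2]{CH} these currents are written as currents on $D$ and identified with their zero extensions, and accordingly $Lf$ is written there as $(\dbar Ef)|_{\Omega_2}$. Any part of a current carried by the boundary must be retained in this identification. For example, take $\Omega=\{1<|z|<2\}\subset\cx$, $p=q=0$ and $s=-1$, and let $E$ be extension by zero. Then $\dbar Ef$ vanishes on the open unit disc for every $f$, although $1/z$ does not extend holomorphically to the envelope.

No case of the theorem is lost by this convention. Literal restriction to $\Omega_2$ is a bounded cochain map $r$, and using it replaces $\lambda^{p,q}$ by the continuous map $r_*\lambda^{p,q}$. By Theorem~\ref{thm-main}, the resulting sequence is exact if and only if $r_*$ is bijective, that is, if and only if the two readings give the same group. They do so, for instance, when $s\geq0$ and the boundary of $\Omega_2$ has measure zero.
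\end{rem}

\subsection{A homotopy operator}
Let $\Gamma$ be the Newtonian kernel on $\cx^n=\rl^{2n}$ (the logarithmic kernel if $n=1$), normalized by $\Delta\Gamma=\delta$. It is locally integrable, and smooth away from $0$. Let $\iota_j$ denote interior multiplication by $\partial/\partial\ol z_j$. For a compactly supported current $u$ on $\cx^n$, put
\begin{equation}\label{eq-T}
Tu=P(\Gamma*u),\qquad\text{where }P=4\sum_{j=1}^n\iota_j\frac{\partial}{\partial z_j}.
\end{equation}
Thus $T$ takes bidegree $(p,q)$ to bidegree $(p,q-1)$.

\begin{lem}\label{lem-T}
Every compactly supported current $u$ on $\cx^n$ satisfies
\begin{equation}\label{eq-homotopy}
u=\dbar Tu+T\dbar u.
\end{equation}
If $K$ is compact, $D$ is bounded and open, and $s\in\rl$, then $u\mapsto(Tu)|_D$ is bounded from $(W^s_K)_{p,q}$ to $W^{s+1}_{p,q-1}(\ol D)$.
\end{lem}

\begin{proof}
From $\iota_j(d\ol z_k\wedge u)+d\ol z_k\wedge\iota_ju=\delta_{jk}u$ we get
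\[
\dbar P+P\dbar=4\sum_{j=1}^n\frac{\partial^2}{\partial z_j\partial\ol z_j}=\Delta.
\]
Applying this to $\Gamma*u$ gives \eqref{eq-homotopy}, because $\dbar$ commutes with convolution.

Choose $\chi\in\mathcal C_0^\infty(\cx^n)$ equal to $1$ near $0$ and near $\{z-w:z\in\ol D,\ w\in K\}$. If $u$ is supported in $K$, then $\Gamma*u=(\chi\Gamma)*u$ on $D$. Since $\chi\Gamma\in L^1$ and $\Delta(\chi\Gamma)-\delta\in\mathcal C_0^\infty$, the distribution $(1-\Delta)(\chi\Gamma)$ is a finite measure. Its Fourier transform $(1+|\xi|^2)\widehat{\chi\Gamma}(\xi)$ is therefore bounded. Hence convolution with $\chi\Gamma$ is bounded from $W^s(\cx^n)$ to $W^{s+2}(\cx^n)$. As $P$ has order one, the lemma follows.
\end{proof}

\section{The exact sequence}\label{sec-exact}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $K=\ol\Omega_2$ and
\[
Z=Z^{p,q}_{W^{s+1}}(\Omega),\qquad Z_1=Z^{p,q}_{W^{s+1}}(\Omega_1),\qquad Z_2=Z^{p,q+1}_{c,W^s}(\Omega_2),
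\]
and let $B,B_1,B_2$ be the corresponding spaces of coboundaries. We use \eqref{eq-identify} and Lemma~\ref{lem-T} with $D=\Omega_1$.

\smallskip
\noindent\emph{Step 1: Closed forms.}
For $g\in Z_2$, formula \eqref{eq-homotopy} reads $\dbar Tg=g$, so $Tg$ is closed on $\Omega$. For $f\in Z$, the closed current $\dbar Ef$ has $W^s$ coefficients and vanishes on $\Omega$. Thus $L:Z\to Z_2$ is bounded by \eqref{eq-identify}, and $Ef-TLf$ is closed on $\Omega_1$. Since $T$ gains one derivative, we obtain bounded linear maps
\begin{align*}
\Phi&:Z_1\oplus Z_2\to Z,&\Phi(h,g)&=(h+Tg)|_\Omega,\\
\Psi&:Z\to Z_1\oplus Z_2,&\Psi f&=\big((Ef-TLf)|_{\Omega_1},\,Lf\big).
\end{align*}
They satisfy $\Phi\Psi f=(Ef)|_\Omega=f$.

\smallskip
\noindent\emph{Step 2: Exact forms.}
We claim that, for $(h,g)\in Z_1\oplus Z_2$,
\begin{equation}\label{eq-key}
\Phi(h,g)\in B\quad\Longleftrightarrow\quad h\in B_1\text{ and }g\in B_2.
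\end{equation}
Suppose that $h=\dbar w$ and $g=\dbar v$, with $w\in W^{s+1}_{p,q-1}(\ol\Omega_1)$ and $v\in(W^s_K)_{p,q}$. By \eqref{eq-homotopy},
\[
h+Tg=\dbar(w-Tv)+v\quad\text{on }\Omega_1.
\]
Here $v$ vanishes on $\Omega$, and $w-Tv\in W^{s+1}_{p,q-1}(\ol\Omega_1)$ by Lemma~\ref{lem-T}. So $\Phi(h,g)\in B$.

Conversely, suppose that $\Phi(h,g)=\dbar u$ with $u\in W^{s+1}_{p,q-1}(\ol\Omega)$, and set
\[
v=h+Tg-\dbar Eu\quad\text{on }\Omega_1.
\]
This current lies in $W^s_{p,q}(\ol\Omega_1)$ and vanishes on $\Omega$, so $v\in(W^s_K)_{p,q}$ by \eqref{eq-identify}. Since $\dbar v=\dbar Tg=g$, we have $g\in B_2$. Applying \eqref{eq-homotopy} to $v$ now gives
\[
h=\dbar Eu+v-T\dbar v=\dbar(Eu+Tv)\quad\text{on }\Omega_1.
\]
By Lemma~\ref{lem-T}, $Eu+Tv\in W^{s+1}_{p,q-1}(\ol\Omega_1)$. So $h\in B_1$, and \eqref{eq-key} is proved.

\smallskip
\noindent\emph{Step 3: Cohomology.}
By \eqref{eq-key}, $\Phi$ induces a continuous injection $\Phi_*$ as in \eqref{eq-split}. By \eqref{eq-key} and $\Phi\Psi=\mathrm{id}$, the map $\Psi$ sends $B$ into $B_1\oplus B_2$, so it induces a continuous right inverse $\Psi_*$ of $\Phi_*$. Hence $\Phi_*$ is a linear homeomorphism with inverse $\Psi_*$.

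The second component of $\Psi_*[f]$ is $[Lf]$. Therefore $\lambda^{p,q}$ is well defined and continuous, and it is independent of $E$ because $\Phi_*$ is. Also $R^{p,q}_*[h]=\Phi_*([h],0)$. Thus $\Phi_*$ identifies $R^{p,q}_*$ with the inclusion of the first summand of a direct sum, and $\lambda^{p,q}$ with the projection onto the second. In particular, \eqref{eq-short} is exact.
\end{proof}

\section{Applications to annuli}\label{sec-applications}

\subsection{Closed range}
A quotient $Z/B$ is Hausdorff exactly when $B$ is closed, that is, when the corresponding realization of $\dbar$ has closed range.

\begin{cor}\label{cor-hausdorff}
In the setting of Theorem~\ref{thm-main}, $H^{p,q}_{W^{s+1}}(\Omega)$ is Hausdorff if and only if both $H^{p,q}_{W^{s+1}}(\Omega_1)$ and $H^{p,q+1}_{c,W^s}(\Omega_2)$ are. The same holds with ``zero'' or ``indiscrete'' in place of ``Hausdorff''.
\end{cor}

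\begin{proof}
A topological direct sum has any one of these properties exactly when both summands have it. Apply this to \eqref{eq-split}.
\end{proof}

Taking $s=-1$ gives Corollary~\ref{cor-intro}. For $H^{0,1}_{L^2}$ and Lipschitz holes, compare \cite[Theorem~1]{CLS}, where the condition on the hole appears in a dual form.

\subsection{Envelopes with vanishing cohomology}
When $H^{p,q}_{W^{s+1}}(\Omega_1)=0$, exactness makes $\lambda^{p,q}$ a continuous bijection. Chakrabarti and Harrington \cite[Section~4.3]{CH} ask whether its target can then be indiscrete while its source is not. This cannot happen:

\begin{cor}
If $H^{p,q}_{W^{s+1}}(\Omega_1)=0$, then $\lambda^{p,q}$ is a linear homeomorphism, with inverse $[g]\mapsto[(Tg)|_\Omega]$.
\end{cor}

\begin{proof}
The first summand in \eqref{eq-split} is zero.
\end{proof}

\end{document}
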